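\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\fr}[1]{k\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\it Proof.\/}}{\hfill$\square$\vskip3mm}

\begin{document}
\noindent\textbf{\large Tame automorphisms of the free associative algebra of rank three}
\vskip10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that, over a field $k$ of characteristic zero, the group of tame
automorphisms of $\fr{x,y,z}$ is the amalgam of three explicit subgroups along
their intersections. It follows that this group has infinitely many
automorphisms not induced by any automorphism or anti-automorphism of the ring
$\fr{x,y,z}$. This answers in the negative a question of A.~Kanel-Belov,
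J.-T.~Yu and A.~Elishev.
\end{abstract}

\section{Introduction}
An automorphism of a free algebra is tame if it is a product of automorphisms
which move only one generator. L.~Makar-Limanov \cite{ML} and
A.~Czerniakiewicz \cite{Cz} proved that all automorphisms of the free
associative algebra of rank two are tame, and that they form the same group as
those of the polynomial algebra. In rank three and characteristic zero there are
wild automorphisms. This is due to I.~Shestakov and U.~Umirbaev \cite{SU} for
polynomials, and to Umirbaev \cite{UmA} for the free associative algebra.

The reduction theory of \cite{SU} also determines the tame group of $k[x,y,z]$.
Umirbaev \cite{UmP} found its defining relations. D.~Wright \cite{Wr} turned them
into an amalgam of three subgroups, and S.~Lamy \cite{La} gave an account in terms
of a simply connected complex. Defining relations are known as well for free Lie
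algebras \cite{UmL}. As far as we know, none have been found for the tame group
of $\fr{x,y,z}$. A natural approach would rest on a lower bound for the degree of
a commutator, but V.~Drensky and J.-T.~Yu \cite{DY} showed that the expected
bound is false.

A related problem, going back to B.~Plotkin, is to find the automorphisms of
these groups. For complex polynomial algebras, every automorphism of the full
automorphism group is inner up to a field automorphism in rank two
(J.~D\'eserti \cite{De}), and this remains true on the tame subgroup in any rank
(H.~Kraft and I.~Stampfli \cite{KS}). For free associative algebras of rank at least four,
A.~Kanel-Belov, J.-T.~Yu and A.~Elishev \cite{KYE} give a similar description of
the automorphisms of the tame group, in which the reversal of words also
appears. In rank three they treat only automorphisms preserving the Ind-scheme
structure, and they ask whether the description holds for the abstract group. The
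question is repeated in \cite[\S3.6]{Surv}.

Here we give a presentation of the tame group of $\fr{x,y,z}$ over any field of
characteristic zero, and deduce that the answer is negative, even if field
automorphisms are allowed. For every $\lambda\in k^*$ the group has an
automorphism which fixes the affine maps and sends $z\mapsto z+xy-yx$ to
$z\mapsto z+\lambda(xy-yx)$. These automorphisms resemble those found by
I.~Reiner \cite{Re} for $GL_2(k[t])$.

Like \cite{SU,La}, we argue by removing peaks from a path, but we use none of the
results of these papers, and our measure of size is different. A free factor of
rank two is the kernel of a partial derivative in the sense of W.~Dicks and
J.~Lewin \cite{DL}. Modulo inner derivations, this derivative is a vector in a
normed plane over a skew field, and we take its norm. (A passage from $3\times3$
Jacobian matrices to $2\times2$ matrices, over a commutative ring, occurs in
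\cite{UmA}.) Cancellations are then controlled by a divisibility property of the
elements $a\otimes1-1\otimes a$.

Section~2 contains what we need about derivations. In Section~3 we introduce the
complex of free factors and prove that it is simply connected. The presentation
and the new automorphisms are obtained in Section~4, which closes with a few
remarks.

\section{Derivations of the free algebra}
Let $k$ be a field of characteristic zero and $A=\fr{x,y,z}$. We write $\deg a$
for the total degree of $a\in A$ and $\bar a$ for its homogeneous component of
highest degree. An \emph{elementary move} replaces one entry $a$ of a tuple by
$ca+p$, where $c\in k^*$ and $p$ is a polynomial in the other entries. Invertible
affine substitutions are composites of such moves. A \emph{tame basis} is a
triple obtained from $(x,y,z)$ by finitely many moves. We identify an automorphism
$\varphi$ with $(\varphi x,\varphi y,\varphi z)$, so that the tame bases form the
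tame group $G$. By \cite{ML,Cz}, any two free generating pairs of a free
associative algebra of rank two are related by elementary moves.

The ring $R=A\otimes A^{\op}$ is a graded domain, and left $R$-modules are the
same as $A$-bimodules. Let $(f,g,h)$ generate $A$ freely. The partial derivative
$a\mapsto a_f\in R$ is the derivation sending a word in $f,g,h$ to the sum of
$u\otimes v$ over all its factorizations $ufv$. Every derivation $\partial$ from
$A$ to a left $R$-module satisfies
\begin{equation}\label{chain}
\partial a=a_f\,\partial f+a_g\,\partial g+a_h\,\partial h .
\end{equation}
Distinct words contribute distinct tensors to a partial derivative, so
\begin{equation}\label{const}
a_h\in k\iff a\in kh+\fr{f,g}.
\end{equation}

\begin{lemma}\label{compl}
If $(f,g,h)$ and $(f,g,h')$ both generate $A$ freely, then
$h'\in k^*h+\fr{f,g}$. If $(f,g')$ generates $\fr{f,g}$ freely, then
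$g'\in k^*g+k[f]$.
\end{lemma}
\begin{proof}
Eq.~(\ref{chain}) gives $h_{h'}\,h'_h=1$. Hence $h'_h\in k^*$ and
(\ref{const}) applies. For the second statement, apply the first to $(f,h,g)$ and
$(f,h,g')$.
\end{proof}

We put
$$[a]=a\otimes1-1\otimes a\in R .$$
The map $a\mapsto[a]$ is a derivation, and we shall have to invert its values.
Given two triples $M,M'$ of $N\times N$ matrices over an algebraic closure of
$k$, let $a\otimes b\in R$ act on $N\times N$ matrices by
$T\mapsto a(M)\,T\,b(M')$. The skew field of multipartite rational functions,
constructed in \cite{KVV}, has the following property.

\begin{theorem}[Klep, Vinnikov, Vol\v ci\v c]\label{kvv}
There is a skew field $U\supset R$ such that any identity between rational
expressions in elements of $R$ which holds in $U$ also holds for these operators,
for all $M,M'$ at which the inverses occurring in it exist.
\end{theorem}

The next lemma is the divisibility property mentioned in the introduction.

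\begin{lemma}\label{div}
Let $u_1,\dots,u_l,v,w\in A$ be homogeneous of positive degree, with $l\geq0$ and
$\deg u_j<\deg v$ for all $j$. Suppose that $[w]=\sigma[v]$, where $\sigma$ lies in
the subring of $U$ generated by $R$ and the $[u_j]^{-1}$. Then $w$ is
proportional to a power of $v$.
\end{lemma}
\begin{proof}
Let $\eta$ be a root of unity of order $\deg v$, let $N>\deg v+\deg w$ be a prime,
and take $M'=\eta M$. For homogeneous $a$, the element $[a]$ acts by
$$T\mapsto a(M)\,T-\eta^{\deg a}\,T\,a(M).$$
Recall that a nonzero polynomial of degree less than $2N$ is not an identity of
$N\times N$ matrices.

We first check that $[u_j]$ acts invertibly for generic $M$. The number
$\zeta=\eta^{\deg u_j}$ satisfies $\zeta\neq1$ and $\zeta^N\neq1$. By Amitsur's
theorem, the ring of central fractions of the algebra of generic matrices is a
division algebra of degree $N$. So the minimal polynomial $\chi$ of $u_j(M)$ over
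its centre is irreducible of degree $1$ or $N$, and $\chi(0)\neq0$. If $u_j(M)$ and
$\zeta u_j(M)$ had a common eigenvalue, $\chi(X)$ and $\chi(\zeta X)$ would be
proportional. Their extreme coefficients would then give $\zeta^{\deg\chi}=1$,
which is false. Thus all the $[u_j]$ act invertibly for $M$ in a dense open set.

For such $M$ we apply $[w]=\sigma[v]$ to the matrix $T=v(M)$, which is killed by
$[v]$. It follows that $wv-\eta^{\deg w}vw$ vanishes on $N\times N$ matrices, and
so is zero. The lexicographically greatest words of $wv$ and $vw$ have the same
coefficient, whence $\eta^{\deg w}=1$. Therefore $\deg w=n\deg v$ for some $n$,
and $wv^n=v^nw$. Commuting homogeneous elements of the same degree in a tensor
algebra are proportional.
\end{proof}

\subsection{A normed plane}
Let $D=U((t^{-1}))$, with $t$ central, and let $\deg$ denote the degree in $t$
($\deg0=-\infty$). We embed $R$ in the skew field $D$ by sending a homogeneous
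element $\xi$ of degree $d$ to $\xi t^d$. For $a\in A\setminus k$, the series $[a]$
has degree $\deg a$ and leading coefficient $[\bar a]$. All coefficients of
$[a]^{-1}$ lie in the subring of $U$ generated by $R$ and $[\bar a]^{-1}$.

The derivations from $A$ to the left $R$-module $D$ form a right $D$-vector space
$E$. For every tame basis $(f,g,h)$, the partial derivatives
$\partial_f,\partial_g,\partial_h$ are a basis of $E$. Let $\varepsilon\in E$ be the
derivation $a\mapsto[a]$ and set $V=E/\varepsilon D$. By (\ref{chain}),
\begin{equation}\label{tri}
\partial_f[f]+\partial_g[g]+\partial_h[h]=0\quad\mbox{in }V,
\end{equation}
and any two of the three partial derivatives form a basis of $V$.

We give $\partial\in E$ the norm $\max(\deg\partial x,\deg\partial y,\deg\partial z)$
and denote by $\|\cdot\|$ the quotient norm on $V$. Norms are written additively:
$$\|v+v'\|\leq\max(\|v\|,\|v'\|),\qquad \|v\alpha\|=\|v\|+\deg\alpha .$$
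If $f,g,h$ are independent linear forms, then $\varepsilon[f]^{-1}$ is $\partial_f$ plus a
combination of $\partial_g,\partial_h$ with coefficients of degree zero. The norm
of an element of $E$ is then the greatest degree of its coordinates in the basis
$\varepsilon[f]^{-1},\partial_g,\partial_h$. Hence
\begin{equation}\label{ortho}
\|\partial_g\alpha+\partial_h\beta\|=\max(\deg\alpha,\deg\beta)
\qquad(f,g,h\mbox{ linear}).
\end{equation}
In particular the norm of a nonzero vector is an integer. The following upper
bound plays the part of the basic degree inequality used in \cite{SU}.

\begin{lemma}\label{upper}
If $(f,g,h)$ is a tame basis and $q\in\fr{f,g}\setminus k[f]$, then
$$\|\partial_h\|+\deg q_g\leq\deg f+\deg q-2 .$$
\end{lemma}
\begin{proof}
The Dieudonn\'e determinant gives a homomorphism
$\deg\det\colon GL_3(D)\to\Z$, equal on a triangular matrix to the sum of the
degrees of the diagonal entries. If the entries in row $i$ have degree at most
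$n_i$, then $\deg\det\leq n_1+n_2+n_3$. Indeed, after scaling the rows we may take
all $n_i=0$, and row elimination with pivots of greatest degree preserves this
bound on the entries.

Let $J(a,b,c)$ be the matrix whose rows are the partial derivatives of $a,b,c$ with
respect to $x,y,z$. An elementary move does not change $\deg\det J$, so
$\deg\det J(f,g,h)=0$. Choose $w\in\{x,y,z\}$ with $\deg w_h$ greatest. Then
$\|\partial_h\|\leq\deg w_h$. By (\ref{chain}), $J(f,q,w)$ is the product of a
triangular matrix with diagonal $1,q_g,w_h$ and of $J(f,g,h)$. Therefore
$\deg q_g+\deg w_h\leq(\deg f-1)+(\deg q-1)$.
\end{proof}

\section{The complex of free factors}
\begin{definition}
A \emph{factor} is a subalgebra $\fr{f,g}$, where $(f,g,h)$ is a tame basis. The
simplicial complex $\CC$ has the factors as vertices. Its simplices are the
triangles $\{\fr{f,g},\fr{f,h},\fr{g,h}\}$ given by tame bases, and their faces.
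\end{definition}
An elementary move preserves one vertex of the triangle, so $\CC$ is connected.

Let $B$ be a factor. If $(f,g)$ generates $B$ freely, we call $f$ a
\emph{coordinate} of $B$ and $g$ a \emph{partner} of $f$. If $(f,g,h)$ is a tame
basis, we call $h$ a \emph{complement} of $B$. By \cite{ML,Cz} this does not
depend on the pair $(f,g)$, and by Lemma~\ref{compl} the set of complements is
$k^*h+B$. The neighbours of $B$ in $\CC$ are the factors $\fr{f,h}$, with $f$ a
coordinate and $h$ a complement. We call $\fr{f,h}$ a neighbour \emph{at} $f$; it
meets $B$ in $k[f]$.

The derivation $\partial_h$ depends only on $B$, up to a factor in $k^*$. We define
the \emph{height} of $B$ by
$$H(B)=\|\partial_h\|\in\Z .$$
A factor generated by two linear forms is called \emph{linear}. It has height zero
by (\ref{ortho}). Finally, $m(B)$ denotes the least degree of a coordinate of $B$,
and coordinates of this degree are called \emph{minimal}.

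\begin{lemma}\label{seq}
Let $r$ be a coordinate of $B$ with no partner of smaller degree, and let $f$ be
any coordinate of $B$. There are coordinates $r=f_0,f_1,\dots,f_s$, each a partner
of the preceding one, such that $k[f_s]=k[f]$ and
$$f_{i+1}=f_{i-1}+P_i(f_i),\qquad e_i=\deg P_i\geq2\qquad(0<i<s).$$
Their degrees $d_i$ satisfy $d_0\leq d_1$ if $s\geq 1$. For $0<i<s$ we have
$d_{i+1}=e_id_i$, and $\bar f_{i+1}$ is proportional to $\bar f_i^{\,e_i}$. In
particular $r$ is minimal, so every non-minimal coordinate has a partner of
smaller degree.
\end{lemma}
\begin{proof}
By \cite{ML,Cz} there is a sequence of successive partners with $f_0=r$ and
$k[f_s]=k[f]$. Take a shortest one. By Lemma~\ref{compl} we can rescale its terms so
that $f_{i+1}=f_{i-1}+P_i(f_i)$. If $\deg P_i\leq1$, then either
$k[f_{i+1}]=k[f_{i-1}]$ or $f_{i+1}$ is a partner of $f_{i-1}$, and the sequence
could be shortened. We have $d_0\leq d_1$ by assumption, and the remaining
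statements follow by induction on $i$.
\end{proof}

\subsection{Heights of neighbours}
\begin{definition}
A \emph{parent} of $B$ is a neighbour $B^*$ at a minimal coordinate of $B$ such
that either $H(B^*)<H(B)$, or $B$ and $B^*$ are both linear. A factor $B$ is
\emph{regular} if it has a parent and $H(B)\geq m(B)-1$.
\end{definition}
Linear factors are regular. We shall see that all factors are.

The following notation is used up to Lemma~\ref{above}. Let $B$ have a parent
$B^*=\fr{r,h_0}$, with $r$ a minimal coordinate and $h_0$ a complement, and let
$B'=\fr{f,h}$ be a neighbour of $B$ at $f$. Scale $h$ so that $h\in h_0+B$. Take
$f_0,\dots,f_s$ as in Lemma~\ref{seq}; when $s=0$, let $f_1$ be any partner of $r$.
Put $B_i=\fr{f_i,h}$, so that $B_s=B'$.

Let $\gamma$ and $\delta$ be the partial derivatives with respect to $f_1$ and $h_0$
in the basis $(f_0,f_1,h_0)$. They form a basis of $V$, with $\|\gamma\|=H(B^*)$
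and $\|\delta\|=H(B)$. Let $\gamma_i$ be the derivation which kills $f_i$ and $h$
and takes the value $1$ on $f_{i\pm1}$; the two conditions agree when both make
sense. Then $\|\gamma_i\|=H(B_i)$, and (\ref{tri}) for the basis $(f_i,f_{i+1},h)$
reads
\begin{equation}\label{gam}
\gamma_{i+1}[f_i]+\gamma_i[f_{i+1}]+\delta[h]=0 .
\end{equation}
Write $\gamma_i=\delta\alpha_i+\gamma\beta_i$ in $V$. Evaluating $\gamma_0$ on
$f_0,f_1,h_0$, we find $\beta_0=1$ and
\begin{equation}\label{a0}
\alpha_0=-(h-h_0)_{f_1}\in B\otimes B^{\op}.
\end{equation}
Eq.~(\ref{gam}) gives $\beta_{i+1}[f_i]=-\beta_i[f_{i+1}]$, hence
$\deg\beta_i=d_i-d_0$, and also
\begin{equation}\label{rec}
\alpha_{i+1}[f_i]+\alpha_i[f_{i+1}]+[h]=0 .
\end{equation}
Either $\|\gamma\|<\|\delta\|$, or (\ref{ortho}) applies to $\gamma,\delta$. In both
cases
\begin{equation}\label{ht}
\begin{array}{ll}
H(B_i)=H(B)+\deg\alpha_i&\mbox{ if }\deg\alpha_i\geq d_i-d_0,\\[1mm]
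H(B_i)\leq H(B)+d_i-d_0&\mbox{ if }\deg\alpha_i\leq d_i-d_0 .
\end{array}
\end{equation}

\begin{lemma}\label{key}
Suppose that $H(B')\leq H(B)+d_s-d_0$. After adding to $h$ a suitable element of
$k[f_s]$, we have:
\begin{itemize}
\item[i)] if $s=0$, then $h=h_0+cf_1$ with $c\in k$;
\item[ii)] if $s=1$, then $\deg h\leq d_1$, $B_0=B^*$ and
$\alpha_1=-[h][f_0]^{-1}$;
\item[iii)] if $s\geq2$, then $\deg h<d_s$.
\end{itemize}
\end{lemma}
\begin{proof}
Such a change of $h$ does not affect $B'$, and (\ref{ht}) gives
$\deg\alpha_s\leq d_s-d_0$ for each choice of $h$. If $s=0$, then $\alpha_0\in k$,
and i) follows from (\ref{a0}) and (\ref{const}).

Let $s\geq1$ and take $h$ of least degree in $h+k[f_s]$, so that $\bar h$ is not
proportional to a power of $\bar f_s$. We claim that
\begin{equation}\label{bound}
\deg h\leq d_s+d_{s-1}-d_0 .
\end{equation}
Otherwise, in the relation $\alpha_s[f_{s-1}]+\alpha_{s-1}[f_s]+[h]=0$, the first
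term has smaller degree than the last. Then $[\bar h]=\sigma[\bar f_s]$, where
$\sigma$ is the leading coefficient of $-\alpha_{s-1}$. By (\ref{a0}) and
(\ref{rec}), all coefficients of $\alpha_{s-1}$ lie in the ring generated by $R$ and
the $[\bar f_j]^{-1}$ with $j\leq s-2$. For these $j$ we have $d_j<d_s$, so
Lemma~\ref{div} contradicts the choice of $h$. This proves (\ref{bound}), and the
same relation now yields
$$\deg\alpha_{s-1}\leq d_{s-1}-d_0 .$$

For $s=1$ we have obtained $\deg h\leq d_1$ and $\alpha_0\in k$. Thus
$h=h_0+cf_1+Q(f_0)$ for a polynomial $Q$. Subtracting $cf_1$ makes $B_0=B^*$ and
$\alpha_0=0$, and ii) follows from (\ref{rec}).

For $s\geq2$ we use induction. By (\ref{ht}), the neighbour $B_{s-1}$ satisfies the
hypothesis of the lemma for the sequence $f_0,\dots,f_{s-1}$. Hence
$h=h'+Q(f_{s-1})$ with $\deg h'\leq d_{s-1}$. Put $e=e_{s-1}\geq2$. By
(\ref{bound}) we have $\deg h<(e+1)d_{s-1}$, so $\deg Q\leq e$. Equality would make
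$\bar h$ proportional to $\bar f_s$. Therefore $\deg h\leq(e-1)d_{s-1}<d_s$.
\end{proof}

\begin{lemma}\label{detour}
Suppose that $H(B')\leq H(B)$. Then the path $B',B,B^*$ is homotopic in $\CC$, with
fixed ends, to an edge path whose interior vertices all have height less than
$H(B)$. If $B$ and $B^*$ are linear, then so is $B'$.
\end{lemma}
\begin{proof}
We may assume $B'\neq B^*$, and we choose $h$ as in Lemma~\ref{key}. If $s=0$, then
$c\neq0$, and the factor $\fr{f_1,h_0}$ spans a triangle with any two of
$B,B',B^*$. So $B'$ and $B^*$ are joined by an edge, which is homotopic to the given
path. If $s=1$, then $B,B',B^*$ form the triangle of $(f_0,f_1,h)$. If $s\geq2$, then
$B,B',B_{s-1}$ form a triangle, and (\ref{gam}) gives
$$H(B_{s-1})+d_s\leq\max\bigl(H(B')+d_{s-1},\,H(B)+\deg h\bigr)<H(B)+d_s .$$
The first statement follows by induction on $s$.

Let now $B$ and $B^*$ be linear, and take $r,h_0$ linear. If $s=0$, we can take
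$f_1$ linear too, and $B'$ is linear. If $s=1$, Lemma~\ref{key}~ii) and (\ref{ortho})
give $H(B')=\max(\deg h,d_1)-1$. As $H(B')\leq0$, the factor $B'$ is linear and has
height zero. Finally $s\geq2$ is impossible, since the descent above would lead to a
neighbour of negative height with $s=1$.
\end{proof}

We turn to the neighbours of greater height.

\begin{lemma}\label{small}
If $B$ is regular, every element of $B\otimes B^{\op}$ outside $k$ has degree at
least $m(B)$.
\end{lemma}
\begin{proof}
Let $q\in B\setminus k$ have the least possible degree $\mu$. Using a linear basis of
$B$ which contains $1$ and has independent highest components, we see that elements
of $B\otimes B^{\op}$ outside $k$ have degree at least $\mu$. Let $g$ be a partner of
the minimal coordinate $r$. If $q_g\notin k$, Lemma~\ref{upper} gives
$$\mu\leq\deg q_g\leq m(B)+\mu-2-H(B)\leq\mu-1,$$
which is absurd. So $q\in kg+k[r]$. Then $q$ is a coordinate or a polynomial in $r$,
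and $\mu\geq m(B)$.
\end{proof}

\begin{lemma}\label{above}
Suppose that $B$ is regular and $H(B')>H(B)$.
\begin{itemize}
\item[i)] If $f$ is minimal in $B$, then $f$ is minimal in $B'$.
\item[ii)] If $f$ is minimal in $B'$, then $H(B')\geq m(B')-1$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Here $s\leq1$ and $d_s=d_0=m(B)$. Suppose that $f$ is not minimal in $B'$. By
Lemmas~\ref{seq} and~\ref{compl} we can choose $h$ with $\deg h<d_0$. By (\ref{ht}),
$\deg\alpha_s=H(B')-H(B)>0$. If $s=1$, Eq.~(\ref{rec}) shows that
$\deg\alpha_0=\deg\alpha_1$. In either case (\ref{a0}) and Lemma~\ref{small} give
$$H(B')=H(B)+\deg\alpha_0\geq2d_0-1 .$$
But $H(B')\leq\deg f+\deg h-2<2d_0-1$ by Lemma~\ref{upper}, a contradiction.

ii) We have $m(B')=d_s$ and $H(B)\geq d_0-1$, so it is enough to prove
$H(B')\geq H(B)+d_s-d_0$. Suppose that this fails. Then $s\geq1$, and we choose $h$ as
in Lemma~\ref{key}. Since $h$ is a coordinate of $B'$, its degree is at least $d_s$.
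This forces $s=1$ and $\deg h=d_1$. Then $\deg\alpha_1=d_1-d_0$, and (\ref{ht}) gives
$H(B')=H(B)+d_1-d_0$, a contradiction.
\end{proof}

\begin{theorem}\label{sc}
Every factor is regular, and $\CC$ is simply connected.
\end{theorem}
\begin{proof}
For $n\geq0$, let $\CC_n$ be the set of factors joined to a linear factor by an edge
path all of whose vertices have height at most $n$. Every factor lies in some
$\CC_n$. We prove by induction that the factors in $\CC_n$ are regular, and that edge
loops with vertices in $\CC_n$ are contractible in $\CC$.

By Lemma~\ref{detour}, $\CC_0$ is the set of linear factors. These correspond to the
planes in $kx+ky+kz$, and any two are adjacent. Three planes with no common line form
a triangle. If three planes share a line, a plane not containing that line spans a
triangle with any two of them. So all loops of length three in $\CC_0$ are
contractible, and hence all loops in $\CC_0$ are.

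Let $n\geq1$, and let $S$ be the set of factors of height $n$ which have a neighbour
in $\CC_{n-1}$. Take $B\in S$. Among its neighbours in $\CC_{n-1}$, choose one at a
coordinate $f$ of least degree, and call it $B'$. Write $B=\fr{f,g}$ and
$B'=\fr{f,h}$, with $(f,g,h)$ a tame basis. As $B'$ is regular and lower than $B$,
Lemma~\ref{above} applies with the roles of $B$ and $B'$ exchanged.

Suppose that $f$ is not minimal in $B$. Then it is not minimal in $B'$ either, by
Lemma~\ref{above}~i). By Lemma~\ref{seq} we can choose both $g$ and $h$ of degree less
than $\deg f$. Eq.~(\ref{tri}) gives
$$H(\fr{g,h})+\deg f\leq\max\bigl(H(B')+\deg g,\,H(B)+\deg h\bigr)<n+\deg f .$$
Being adjacent to $B'$, the factor $\fr{g,h}$ thus lies in $\CC_{n-1}$. It is a
neighbour of $B$ at $g$, contrary to the choice of $f$. Hence $f$ is minimal in $B$,
and $B'$ is a parent of $B$. By Lemma~\ref{above}~ii), $B$ is regular.

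Now let $B''$ be any neighbour of $B$ of height at most $n$. Lemma~\ref{detour} joins
it to the parent $B'$ by a path whose interior vertices have height less than $n$, and
so lie in $\CC_{n-1}$. It follows that $B''\in\CC_{n-1}\cup S$. The set
$\CC_{n-1}\cup S$ therefore contains all its neighbours of height at most $n$, and it
equals $\CC_n$.

Finally, consider a loop in $\CC_n$ and one of its passages through a vertex $B\in S$.
Applying Lemma~\ref{detour} to the preceding and to the following vertex, we replace
this occurrence of $B$ by a path in $\CC_{n-1}$, without changing the homotopy class.
After finitely many such steps the loop lies in $\CC_{n-1}$.
\end{proof}

\section{Relations and automorphisms}
The group $G$ acts on $\CC$. Let $G_0$, $G_1$ and $G_2$ be the setwise stabilizers of
the vertex $\fr{x,y}$, of the edge $\{\fr{x,y},\fr{x,z}\}$ and of the triangle of
$(x,y,z)$. Elements of $G_1$ preserve $k[x]$, and elements of $G_2$ permute
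$k[x],k[y],k[z]$. So Lemma~\ref{compl} gives the following description, where
$c,c_i\in k^*$ and $b\in k$:
\begin{itemize}
\item[i)] $G_0$ consists of the $(f,g,cz+p)$, with $(f,g)$ an automorphism of
$\fr{x,y}$ and $p\in\fr{x,y}$;
\item[ii)] $G_1$ consists of the $(c_1x+b,\,c_2y+P(x),\,c_3z+Q(x))$ and of their
products with $(x,z,y)$;
\item[iii)] $G_2$ is generated by the $(cx+b,y,z)$ and the permutations of $x,y,z$.
\end{itemize}

\begin{theorem}\label{amalgam}
The tame automorphism group of $\fr{x,y,z}$ is the quotient of the free product
$G_0*G_1*G_2$ obtained by identifying the two copies of $G_i\cap G_j$, for each
$i<j$.
\end{theorem}
\begin{proof}
A group acting on a simply connected simplicial complex with a strict fundamental
domain is the direct limit of the stabilizers of the simplices of that domain
\cite[II.12.21]{BH}. Since $G$ is transitive on the ordered triangles of $\CC$, the
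chosen vertex, edge and triangle span a strict fundamental domain in the barycentric
subdivision. The stabilizers of its simplices are the $G_i$ and their intersections.
We conclude by Theorem~\ref{sc}.
\end{proof}

The intersections of $G_0$ with the other two groups involve only those $p$ which are
polynomials in $x$. This leaves room to modify $p$.

\begin{lemma}\label{ext}
Let $\rho$ be a linear bijection of $\fr{x,y}$ which commutes with all automorphisms of
$\fr{x,y}$ and satisfies $\rho(x^n)=x^n$ for $n\geq0$. There is a unique automorphism of
$G$ which is the identity on $G_1$ and $G_2$ and acts on $G_0$ by
$$(f,g,cz+p)\mapsto(f,g,cz+\rho(p)).$$
\end{lemma}
\begin{proof}
If $\varphi,\varphi'\in G_0$ send $z$ to $cz+p$ and $c'z+p'$, then $\varphi\varphi'$
sends $z$ to $cc'z+c'p+\varphi(p')$. So the formula defines an automorphism of $G_0$.
It is the identity on $G_0\cap G_1$ and $G_0\cap G_2$, where $p\in k[x]$. By
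Theorem~\ref{amalgam} it extends uniquely to an endomorphism of $G$ fixing $G_1$ and
$G_2$ pointwise. The same construction for $\rho^{-1}$ gives the inverse.
\end{proof}

Let $a\mapsto a^*$ be the \emph{mirror}, the linear anti-automorphism of $A$ which
fixes $x,y,z$. We call an automorphism of $G$ \emph{standard} if it has the form
$\varphi\mapsto\psi\varphi\psi^{-1}$, where $\psi$ is an automorphism or an
anti-automorphism of the ring $A$. We require $\psi$ to be neither tame nor
$k$-linear.

\begin{theorem}\label{exotic}
For each $\lambda\in k^*$ there is an automorphism $\theta_\lambda$ of $G$ which fixes
the affine automorphisms and satisfies
$$\theta_\lambda(x,y,z+p)=\Bigl(x,\,y,\,z+\frac{p+p^*}2+\lambda\,\frac{p-p^*}2\Bigr),
\qquad p\in\fr{x,y}.$$
The map $\lambda\mapsto\theta_\lambda$ is an injective homomorphism, and
$\theta_\lambda$ is standard only for $\lambda=\pm1$.
\end{theorem}
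\begin{proof}
The mirror fixes every polynomial in $x$ and every polynomial in $y$. It therefore
commutes with the elementary automorphisms of $\fr{x,y}$, and by \cite{ML,Cz} with all
of them. So Lemma~\ref{ext} applies to
$$\rho_\lambda(p)=\tfrac12(p+p^*)+\tfrac\lambda2(p-p^*)$$
and defines $\theta_\lambda$. The affine group is contained in the group generated by
$G_1$ and $G_2$, so it is fixed. We have $\rho_\lambda\rho_\mu=\rho_{\lambda\mu}$ and
\begin{equation}\label{comm}
\theta_\lambda(x,y,z+xy-yx)=(x,y,z+\lambda(xy-yx)),
\end{equation}
so $\lambda\mapsto\theta_\lambda$ is an injective homomorphism.

Suppose that $\theta_\lambda$ is conjugation by $\psi$. Then $\psi$ commutes with the
affine group. It commutes with $(2x,2y,2z)$, so it preserves the space of linear forms.
It commutes with changes of sign and with permutations, so it multiplies $x,y,z$ by a
common scalar $c$. Commutation with $(x+b,y,z)$ gives $\psi(b)=cb$ for all $b\in k$.
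Taking $b=1$, we get $c=1$, and $\psi$ is $k$-linear. Thus $\psi$ is the identity or
the mirror, and (\ref{comm}) gives $\lambda=\pm1$.
\end{proof}

As $k$ is infinite, we obtain the answer to the question of \cite{KYE}.

\begin{corollary}
Over any field of characteristic zero, the standard automorphisms have infinite index
in the group of all automorphisms of the tame group of $\fr{x,y,z}$.
\end{corollary}

\subsection{Remarks}
The commutator estimate disproved in \cite{DY} does hold for two entries $f,g$ of a
tame basis. Suppose that $\deg f<\deg g$ and that $\deg f$ does not divide $\deg g$.
Then $f$ is minimal in $B=\fr{f,g}$ by Lemma~\ref{seq}. For $q=fg-gf$ we have
$q_g=[f]$, so Lemma~\ref{upper} and Theorem~\ref{sc} give
$$\deg(fg-gf)\geq H(B)+2>\deg f .$$

Theorem~\ref{sc} also recovers the result of \cite{UmA} that the Anick automorphism
$(f,g,z)=(x+z(xz-zy),\,y+(xz-zy)z,\,z)$ is wild. Suppose that it is tame, and put
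$u=z\otimes1$, $v=1\otimes z$. Then
$$\partial_f=\partial_x(1-uv)-\partial_yv^2,\qquad
\partial_g=\partial_xu^2+\partial_y(1+uv).$$
The factor $\fr{z,f}$ has height $2$, and its minimal coordinates lie in $k[z]$. A
parent would provide $\alpha\in R$ with $\|\partial_f+\partial_g\alpha\|<2$, which
(\ref{ortho}) rules out.

Two cases are not covered here. Lemma~\ref{div} needs roots of unity of every order,
so the proof does not apply in positive characteristic. Also, \cite{KYE} asks the
corresponding question for the group of all automorphisms of $\fr{x,y,z}$, and we do
not know whether the $\theta_\lambda$ extend to that group.

\begin{thebibliography}{99}
\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive
Curvature}, Springer, 1999.
\bibitem{Cz} A.~Czerniakiewicz, Automorphisms of a free associative algebra of
rank~2, I, II, \emph{Trans. Amer. Math. Soc.} \textbf{160} (1971) and \textbf{171}
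(1972).
\bibitem{De} J.~D\'eserti, Sur le groupe des automorphismes polynomiaux du plan
affine, \emph{J. Algebra} \textbf{297} (2006).
\bibitem{DL} W.~Dicks and J.~Lewin, A Jacobian conjecture for free associative
algebras, \emph{Comm. Algebra} \textbf{10} (1982).
\bibitem{DY} V.~Drensky and J.-T.~Yu, Degree estimate for commutators,
\emph{J. Algebra} \textbf{322} (2009).
\bibitem{Surv} A.~Kanel-Belov, A.~Elishev, F.~Razavinia, J.-T.~Yu and W.~Zhang,
Polynomial automorphisms, quantization and Jacobian conjecture related problems,
arXiv:1912.03759.
\bibitem{KYE} A.~Kanel-Belov, J.-T.~Yu and A.~Elishev, On the augmentation topology
of automorphism groups of affine spaces and algebras, \emph{Internat. J. Algebra
Comput.} \textbf{28} (2018); arXiv:1207.2045.
\bibitem{KVV} I.~Klep, V.~Vinnikov and J.~Vol\v ci\v c, Multipartite rational
functions, \emph{Doc. Math.} \textbf{25} (2020).
\bibitem{KS} H.~Kraft and I.~Stampfli, On automorphisms of the affine Cremona group,
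\emph{Ann. Inst. Fourier} \textbf{63} (2013).
\bibitem{La} S.~Lamy, Combinatorics of the tame automorphism group, \emph{Ann. Fac.
Sci. Toulouse Math.} \textbf{28} (2019).
\bibitem{ML} L.~Makar-Limanov, Automorphisms of a free algebra with two generators,
\emph{Funct. Anal. Appl.} \textbf{4} (1970).
\bibitem{Re} I.~Reiner, A new type of automorphism of the general linear group over
a ring, \emph{Ann. of Math.} \textbf{66} (1957).
\bibitem{SU} I.~Shestakov and U.~Umirbaev, The tame and the wild automorphisms of
polynomial rings in three variables, \emph{J. Amer. Math. Soc.} \textbf{17} (2004).
\bibitem{UmP} U.~Umirbaev, Defining relations of the tame automorphism group of
polynomial algebras in three variables, \emph{J. Reine Angew. Math.} \textbf{600}
(2006).
\bibitem{UmA} U.~Umirbaev, The Anick automorphism of free associative algebras,
\emph{J. Reine Angew. Math.} \textbf{605} (2007).
\bibitem{UmL} U.~Umirbaev, Defining relations for automorphism groups of free
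algebras, \emph{J. Algebra} \textbf{314} (2007).
\bibitem{Wr} D.~Wright, The generalized amalgamated product structure of the tame
automorphism group in dimension three, \emph{Transform. Groups} \textbf{20} (2015).
\end{thebibliography}

\end{document}
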